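# A short proof of Prokhorov's boundedness theorem for non-birational extremal contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prokhorov proved that a threefold Mori fibre space germ either has a non-exceptional 1-, 2-, 3-, 4- or 6-complement, or is exceptional. In the exceptional case its base singularity, or the multiplicity of its central fibre, is bounded. We give a shorter proof from the same results on projective surfaces. One extension statement gives the dichotomy. Each bound then follows from one intersection number, and no cover of the threefold is constructed.

## 1. The theorem

We work over $\mathbb C$, and divisors have rational coefficients. We write $a(E;X,D)$ for the *log* discrepancy, and call $E$ an *lc place* if $a(E;X,D)=0$. Near a fibre, we count only those $E$ whose centre meets the fibre.

Let $\Delta$ have *standard* coefficients $1-1/m$, $m\in\mathbb Z_{>0}$. An *$n$-complement* of $K_X+\Delta$ is a divisor $D\ge\Delta$ such that $nD$ is integral, $n(K_X+D)\sim0$, and $(X,D)$ is lc. For standard coefficients this agrees with Shokurov's definition.

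**Theorem.** *There are absolute constants $n_0$ and $I$ with the following property. Let $X$ be a $\mathbb Q$-factorial klt threefold. Let $f\colon X\to Z$ be a projective morphism with $f_*\mathcal O_X=\mathcal O_Z$, $\rho(X/Z)=1$, $-K_X$ $f$-ample and $\dim Z\in\{1,2\}$. Fix a closed point $o\in Z$. Then one of the following holds near $f^{-1}(o)$.*

**(i)** *$K_X$ has an $n$-complement with $n\in\{1,2,3,4,6\}$ and with infinitely many lc places. In particular, this complement is neither plt nor exceptional.*

**(ii)** *There is a prime divisor $S$ over $X$ such that no complement of $K_X$ has an lc place other than $S$, and some $n$-complement with $n<n_0$ has $S$ as an lc place. Moreover, with $\alpha=a(S;X,0)$:*

- **(a)** *if $\dim Z=2$, then analytically $(Z,o)\cong(\mathbb C^2,0)/G$, where $G\subset GL_2(\mathbb C)$ and $|G|\le 48I^2/\alpha$;*
- **(b)** *if $\dim Z=1$, the central fibre has multiplicity at most $I^3/\alpha$.*

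If $X$ is $\varepsilon$-log terminal, then $\alpha\ge\min(\varepsilon,1)$. Also, $GL_2(\mathbb C)$ has only finitely many conjugacy classes of subgroups of a given finite order. So the theorem contains [Pr, Theorem A] in full, including the assertion that $f$ is exceptional in case (ii).

### Earlier work

The theorem is due to Prokhorov [Pr], building on Shokurov [Sh]. Prokhorov and Shokurov [PS, §§3–4] extended the method to higher dimension. These are the simplest proofs known to me. Both obtain their bounds from finite covers of $X$.

Birkar proved boundedness of complements in all dimensions [B1]. He also bounded fibre multiplicities and log discrepancies of the base for all $\varepsilon$-lc Fano fibrations [B2]. These results are much deeper. Moreover, a lower bound on log discrepancies does not give the finiteness in (a), as the $A_k$ singularities show.

Regular complements on Fano varieties of coregularity one are treated in [FFMP]. Explicit bounds are known for multiplicities in the terminal case [MP] and for log discrepancies of the base of a conic bundle [HJL, Ch]. None of these later results is used here.

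### What is new

The contribution is the proof, which differs from [Pr] in three ways.

1. **No covers of $X$.** In [Pr] one lifts a plt blow-up to a Galois cover, proves that the covering surfaces are bounded, and then bounds their degree and the inertia group separately. Here we show that $\operatorname{lct}(X,f^*h)=\alpha/\operatorname{ord}_S(h)$ for every nonzero function $h$ vanishing at $o$. It then suffices to bound $\operatorname{ord}_S(h)$ for one well-chosen $h$. We do this by comparison with the anticanonical degree of a general fibre.

2. **No connectedness theorems.** The surjection that lifts $n$-complements also holds for $n=0$. That case replaces inversion of adjunction, the connectedness lemma, the extra MMP that proves its Calabi–Yau version, and the continuity argument for the uniqueness of $S$.

3. **One model.** We choose $S$ inside the central fibre from the start. This removes the case divisions in [Pr, §2], and with them the need for complements on non-compact surfaces.

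The model in §3 is a streamlined form of the construction in [Pr, PS]. The exact sequence and the rounding argument in §4 are Shokurov's. The use of Kollár's torsion-freeness to prove connectedness statements is familiar from the work of Ambro and Fujino (see [F]).

## 2. Results used

From now on $Z$ is affine, and we shrink it around $o$ freely. Thus "ample" and "semiample" mean the same as their relative versions.

**Surfaces.** By a *weak del Pezzo pair* we mean a projective klt surface pair $(S,\Delta)$ with standard coefficients and with $-(K_S+\Delta)$ nef and big. It is *exceptional* if $(S,\Delta+C)$ is klt for every effective $C\sim_{\mathbb Q}-(K_S+\Delta)$. Since $-(K_S+\Delta)$ is semiample, this is equivalent to all complements being klt.

- **(S)** [Sh, Theorems 1.4, 2.3, 4.1]; see also [Pr′, Theorem 9.1.11]. There is a constant $n_0$ such that every weak del Pezzo pair has an $n$-complement with $n<n_0$. A non-exceptional one has a non-klt $n$-complement with $n\in\{1,2,3,4,6\}$.
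- **(A)** [Al, Theorem 6.9]. Fix $\delta>0$. The surfaces underlying weak del Pezzo pairs with all log discrepancies at least $\delta$ form a bounded family.

Both results are also external inputs in [Pr]. Some such input is unavoidable: for $X=F\times\mathbb A^1$, the theorem bounds complements on klt del Pezzo surfaces $F$ of Picard number one.

Suppose a weak del Pezzo pair has a *klt* $n$-complement with $n<n_0$. Then its log discrepancies are at least $1/n_0$. So its coefficients lie in a finite set. By (A), only finitely many types of quotient singularity and finitely many values of $K_S^2$ occur. We can therefore fix a positive integer $I$ such that, for all these pairs,
$$
I\Delta\text{ is integral},\qquad I(K_S+\Delta)\text{ is Cartier},\qquad K_S^2\le I. \tag{1}
$$

**General facts.** Besides basic material from [KM], we use the following.

- **(E) Extraction** [BCHM, Corollary 1.4.3]. Let $X$ be klt, let $(X,B)$ be lc, and let $S$ be an lc place that is exceptional over $X$. Then there is a projective birational morphism $W\to X$, with $W$ $\mathbb Q$-factorial, whose only exceptional divisor is $S$.
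- **(M) MMP** [BCHM, Corollary 1.3.2]. Let $W$ be $\mathbb Q$-factorial and projective over $Z$, and suppose $-(K_W+\Gamma)$ is ample for some plt pair $(W,\Gamma)$. If a multiple of $L$ has a nonzero section, then an $L$-MMP over $Z$ ends with a $\mathbb Q$-factorial model on which $L$ is semiample. This MMP extracts no divisor, preserves the sections of multiples of $L$, and is an isomorphism outside the stable base locus of $L$.
- **(T) Kollár's torsion-freeness** [F, Theorem 6.3(i)]. Let $V$ be smooth and let $V\to Z$ be projective and surjective. Let $M$ be an integral divisor, and let $\Phi$ have simple normal crossing (snc) support and coefficients in $[0,1)$. If $M-K_V-\Phi$ is semiample, then $H^1(V,M)$ is a torsion-free $\mathcal O(Z)$-module.
- **(D) The different** [KM, 5.51], [K+, 16.6]. Let $(Y,S)$ be plt with $S$ prime. Then $S$ is normal, and $(K_Y+S)|_S=K_S+\Delta$ with $(S,\Delta)$ klt. Here $\Delta=\sum(1-1/m_C)C$, the sum runs over the prime divisors $C$ of $S$, and $m_CS$ is Cartier at the generic point of $C$.

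We need (E) and (M) only for threefolds, where they follow from the classical log MMP.

Finally, suppose $n(K_X+D)=\operatorname{div}\phi$. The *crepant transform* of $D$ on a normal birational model $X'$ is $\frac1n\operatorname{div}\phi-K_{X'}$, with canonical divisors chosen compatibly. It defines the same log discrepancies as $D$.

## 3. The model

**Proposition.** *There are a $\mathbb Q$-factorial birational model $q\colon Y\to Z$ of $X$, projective over $Z$, and a prime divisor $S\subset q^{-1}(o)$ with the following properties, where $N=-(K_Y+S)$.*

- **(P1)** *$(Y,S)$ is plt, $N$ is semiample, and $N|_S$ is big.*
- **(P2)** *$X\dashrightarrow Y$ is an isomorphism over $Z\setminus\{o\}$, and every prime divisor on $Y$ other than $S$ is a divisor on $X$.*
- **(P3)** *If $0\le D\sim_{\mathbb Q}N$, then the crepant transform of $S+D$ on $X$ is effective.*

*Proof.* **Choice of $S$.** Take a projective log resolution $\pi\colon V\to X$ with $\mathfrak m_o\mathcal O_V=\mathcal O_V(-P)$. Then $-P$ is globally generated. Let $E_i$ run over the exceptional divisors and the components of $P$. Write $P=\sum p_iE_i$ and $a_i=a(E_i;X,0)>0$.

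By [KM, 2.62], there are small rational numbers $0\le e_i<a_i$ such that $-\frac12\pi^*K_X-\sum e_iE_i$ is ample. After perturbing them, the minimum
$$c=\min_{p_i>0}\frac{a_i-e_i}{p_i}$$
is attained at exactly one $E_i$. Call it $S$.

Let $A$ be a general effective divisor, with small coefficients, in the ample class $-\frac12\pi^*K_X-\sum e_iE_i-cP$. Put
$$B_V=A+\sum(1-a_i+e_i+cp_i)E_i,\qquad B=\pi_*B_V\ge0 .$$
Then $K_V+B_V\sim_{\mathbb Q}\frac12\pi^*K_X$, so $K_V+B_V=\pi^*(K_X+B)$. Thus $(X,B)$ is lc, its only lc place is $S$, and $K_X+B\sim_{\mathbb Q}\frac12K_X$.

**Extraction.** Let $\mu\colon W\to X$ be given by (E), or be the identity if $S$ is a divisor on $X$. Write $K_W+S+B_W=\mu^*(K_X+B)$. Then $B_W$ is effective and does not contain $S$.

If $\mu$ is not the identity, then $-S$ is $\mu$-ample [KM, 2.62], and hence so is $B_W=\mu^*B-a(S;X,0)S$. In both cases $H=-\frac12\mu^*K_X+\eta B_W$ is ample for small rational $\eta>0$. Replace $H$ by a general effective member of its class. Then
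$$L:=-(K_W+S)\sim_{\mathbb Q}\Gamma:=H+(1-\eta)B_W, \tag{2}$$
and $(W,S+\Gamma)$ is lc with $S$ as its only lc place.

**The MMP.** The plt pair $(W,S+(1-\eta)B_W)$ satisfies the hypothesis of (M). Let $Y$ be the result of an $L$-MMP, so that $N$ is semiample.

The stable base locus of $L$ lies in $\operatorname{Supp}B_W$ by (2), so $S$ is not contracted. This locus also lies over $o$, because $L=-K_X$ is ample over $Z\setminus\{o\}$. This gives (P2).

By (2), the sections of some multiple of $L$ embed an open subset of $S$. Hence $N|_S$ is big. The crepant transform of $S+\Gamma$ on $Y$ is its push-forward, which is at least $S$ and has $S$ as its only lc place. So $(Y,S)$ is plt, and (P1) holds.

Finally, a divisor $D$ as in (P3) comes from a section of a multiple of $L$. So the crepant transform of $S+D$ is effective on $W$, and therefore on $X$. ∎

Write $(K_Y+S)|_S=K_S+\Delta$. By (D) and (P1), $(S,\Delta)$ is a weak del Pezzo pair.

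## 4. The extension lemma

**Lemma.**

1. *Let $D\ge0$ be a divisor on $Y$ not containing $S$, with $N-D$ semiample. If $(S,\Delta+D|_S)$ is klt, then near $q^{-1}(o)$ we have $a(E;Y,S+D)>0$ for all $E\ne S$.*
2. *For every $n$-complement $\Theta$ of $K_S+\Delta$, there is a divisor $D\ge0$, not containing $S$, such that $\Theta=\Delta+D|_S$ and $S+D$ is an $n$-complement of $K_Y$ near $q^{-1}(o)$.*

*Proof.* Let $D\ge0$ not contain $S$, with $N-D$ semiample. Take a log resolution $\pi\colon V\to Y$ of $(Y,S+D)$. Let $S'$ be the strict transform of $S$, and write
$$K_V+S'+B=\pi^*(K_Y+S+D). \tag{3}$$
For an integer $n\ge0$, put $M_n=-n(K_V+S')-\lfloor(n+1)B\rfloor$. Then
$$M_n-S'=K_V+\{(n+1)B\}+(n+1)\pi^*(N-D).$$
By (T), $H^1(V,M_n-S')$ is torsion-free. But $H^0(S',M_n|_{S'})$ is killed by $\mathfrak m_o$, because $S'$ lies over $o$. So the connecting homomorphism vanishes, and
$$H^0(V,M_n)\longrightarrow H^0\bigl(S',-nK_{S'}-\lfloor(n+1)B|_{S'}\rfloor\bigr)\quad\text{is surjective.} \tag{4}$$

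**Part 1.** Take $n=0$. The klt hypothesis says that $\lfloor B|_{S'}\rfloor\le0$. So the constant function $1$ lies in the target of (4). It lifts to a rational function $u$ with $\operatorname{div}u\ge\lfloor B\rfloor$ and $u|_{S'}=1$.

Since $\pi_*B=D\ge0$, the function $u$ is regular on $Y$. It therefore comes from $Z$, and $u(o)=1$. Over the neighbourhood $\{u\neq0\}$ of $o$ we get $\lfloor B\rfloor\le0$. As $S'+B$ has snc support, this proves Part 1.

**Part 2.** Use (3) and (4) with $D=0$. Then $B$ is $\pi$-exceptional and has coefficients less than $1$. Let $\Theta'$ be the crepant transform of $\Theta$ on $S'$. The divisor $n\Theta'\sim-nK_{S'}$ is integral, and $n\Theta'\ge nB|_{S'}$.

If $b<1$, any integer that is at least $nb$ is at least $\lfloor(n+1)b\rfloor$. Hence $n\Theta'-\lfloor(n+1)B|_{S'}\rfloor$ is effective. By (4), it is the restriction of some $M\in|M_n|$ not containing $S'$. Put
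$$D'=\tfrac1n\bigl(M+\lfloor(n+1)B\rfloor\bigr),\qquad D=\pi_*D'=\tfrac1n\pi_*M\ge0 .$$
Then $n(K_V+S'+D')\sim0$ and $D'|_{S'}=\Theta'$. It follows that $n(K_Y+S+D)\sim0$ and $\Delta+D|_S=\Theta$.

For rational $0<t<1$, the pair $(S,\Delta+tD|_S)$ is klt, and $N-tD\sim_{\mathbb Q}(1-t)N$ is semiample. Apply Part 1 to $tD$ and let $t\to1$. We conclude that $(Y,S+D)$ is lc near $q^{-1}(o)$. ∎

## 5. The dichotomy

**Suppose $(S,\Delta)$ is not exceptional.** By (S), it has a non-klt $n$-complement $\Theta$ with $n\in\{1,2,3,4,6\}$. Lift it to $S+D$ by the Lemma.

In (3), some component of $B$ with coefficient $1$ meets $S'$, because $(S,\Theta)$ is not klt. Blowing up such intersections repeatedly produces infinitely many lc places over $o$. By (P3), the crepant transform of $S+D$ on $X$ is an $n$-complement with the same lc places. This is case (i).

**From now on, suppose $(S,\Delta)$ is exceptional.** By (S), it has an $n$-complement with $n<n_0$. This complement is klt, so (1) holds. By both parts of the Lemma and (P3), it gives an $n$-complement $D_0$ of $K_X$ whose only lc place is $S$. Put $v=\operatorname{ord}_S$ and $\alpha=a(S;X,0)$.

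**Claim.** *Let $0\le D\sim_{\mathbb Q}-K_X$ satisfy $a(S;X,D)\ge0$. Then near $f^{-1}(o)$ we have $a(E;X,D)>0$ for all $E\ne S$.*

*Proof.* Take $0\ne h\in\mathfrak m_o$, so that $v(h)>0$. After adding a non-negative multiple of $\operatorname{div}f^*h$ to $D$, we may assume $a(S;X,D)=0$.

By (P2), the crepant transform of $D$ on $Y$ is $S+D_Y$, where $0\le D_Y\sim_{\mathbb Q}N$ and $D_Y$ does not contain $S$. By exceptionality, $(S,\Delta+D_Y|_S)$ is klt. Since $N-D_Y\sim_{\mathbb Q}0$ is semiample, Part 1 of the Lemma applies. ∎

In particular, no complement of $K_X$ has an lc place other than $S$. This proves the first sentence of (ii).

Now choose an effective $A\sim_{\mathbb Q}-K_X$ that does not contain the centre of $S$. Applying the Claim to $A+\frac{\alpha}{v(h)}\operatorname{div}f^*h$ gives
$$\Bigl(X,\ \frac{\alpha}{v(h)}\operatorname{div}f^*h\Bigr)\ \text{ is lc near }f^{-1}(o)\text{ for every }0\ne h\in\mathfrak m_o. \tag{5}$$
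Both bounds will come from (5).

## 6. Proof of (b)

Let $t$ be a local parameter at $o$, and let $m$ be the multiplicity of a component of $f^*o$. By (5), $m\alpha\le v(t)$.

By (P2), a general fibre $F$ of $f$ is also a fibre of $q$, and $N|_F=-K_F$. The del Pezzo surface $F$ has the klt $n$-complement $D_0|_F$, so $K_F^2\le I$ by (1). Also by (1), $(N|_S)^2\ge 1/I^2$. Since $N$ is nef and $q^*o\ge v(t)S$,
$$\frac{v(t)}{I^2}\ \le\ v(t)\,(N|_S)^2\ \le\ N^2\cdot q^*o\ =\ K_F^2\ \le\ I .$$
Hence $m\le I^3/\alpha$. ∎

## 7. Proof of (a)

We use Mumford's negativity theorem. It says that a nonzero divisor on a normal surface, contracted by a proper generically finite morphism, has negative self-intersection.

**Step 1: (5) descends to $Z$.** Let $T$ be a general hyperplane section of $X$. It is a klt surface, generically finite over $Z$.

The fibre $f^{-1}(o)$ contains no prime divisor $E$. Indeed, such an $E$ would miss a general fibre, so it would be numerically trivial over $Z$ because $\rho(X/Z)=1$. This contradicts $(E|_T)^2<0$.

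Hence $\tau\colon T\to Z$ is finite near $o$. As $T$ is $\mathbb Q$-factorial, so is $Z$ [KM, 5.16]. For $0\neq h\in\mathfrak m_o$ and rational $c\ge0$, the ramification formula gives
$$\tau^*(K_Z+c\operatorname{div}h)\le K_T+c\operatorname{div}\tau^*h .$$
The klt and lc properties are preserved in both directions by finite crepant pull-back [KM, 5.20]. Taking $c=0$ shows that $Z$ is klt at $o$. Restricting (5) to a general $T$ shows that
$$\Bigl(Z,\ \frac{\alpha}{v(h)}\operatorname{div}h\Bigr)\ \text{ is lc at }o. \tag{6}$$
By [KM, 4.18], we have $(Z,o)\cong(\mathbb C^2,0)/G$ analytically, where $G\subset GL_2(\mathbb C)$ is finite and acts freely outside $0$.

**Step 2: a function and a curve.** Every finite subgroup of $PGL_2(\mathbb C)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and so has an orbit of length at most $12$ on $\mathbb P^1$. Hence there is a line $\ell\subset\mathbb C^2$ through $0$ whose stabiliser $G_\ell$ has index at most $12$.

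Let $\lambda$ be a general linear form. The invariant $\prod_{g\in G}\lambda\circ g$ has degree $|G|$ and does not vanish identically on $\ell$. Approximate it modulo a high power of $\mathfrak m_o$ by a regular function $h\in\mathfrak m_o$. The pull-back of $h$ to $\mathbb C^2$ then has this invariant as its leading form.

Pull (6) back to $\mathbb C^2$. An lc boundary on a smooth surface has multiplicity at most $2$, so
$$|G|\le 2v(h)/\alpha . \tag{7}$$

Let $\gamma\subset Z$ be the image of $\ell$, an analytic curve germ. Its normalisation is $\ell/G_\ell$, and $G_\ell$ acts faithfully on $\ell$. Therefore
$$(\operatorname{div}h\cdot\gamma)_o=|G|/|G_\ell|\le12 . \tag{8}$$

**Step 3: bounding $v(h)$.** Work over a small analytic neighbourhood of $o$, smooth outside $o$, in which $\gamma\cap\{h=0\}=\{o\}$. Write
$$q^*\gamma=R+bS,\qquad \operatorname{div}q^*h=R_h+v(h)S,$$
where $b>0$ and the effective divisors $R$ and $R_h$ do not contain $S$. By Step 1 and (P2), $S$ is the only divisor in $q^{-1}(o)$. So $R$ is integral, and $R\cap q^{-1}(o)$ has dimension at most $1$.

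Let $\Sigma$ be a general member of a base point free system $|jN|$. It is a normal surface. Since $N$ has degree $2$ on a general fibre of $q$, the map $\sigma\colon\Sigma\to Z$ is generically finite of degree $2j$. The curve $S|_\Sigma$ is nonzero because $N|_S$ is big, and $\sigma$ contracts it. Thus
$$j\,(N\cdot S\cdot R)=S|_\Sigma\cdot R|_\Sigma=-b\,(S|_\Sigma)^2>0 .$$
By (1) and (D), $IS$ is Cartier at the generic point of every curve in $S$. So $IS\cdot R$ is an integral $1$-cycle on $S$. As $IN|_S$ is Cartier, the positive number $N\cdot S\cdot R$ satisfies
$$N\cdot S\cdot R\ge 1/I^2 . \tag{9}$$

Since $\Sigma$ is general, $R|_\Sigma$ meets $\operatorname{div}\sigma^*h$ in finitely many points, all lying over $o$. Also $\sigma_*(R|_\Sigma)=2j\gamma$. Summing local intersection numbers, and using the projection formula and (8), we get
$$v(h)\,\bigl(S|_\Sigma\cdot R|_\Sigma\bigr)\ \le\ \operatorname{div}\sigma^*h\cdot R|_\Sigma\ =\ 2j\,(\operatorname{div}h\cdot\gamma)_o\ \le\ 24j .$$
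That is, $v(h)\,(N\cdot S\cdot R)\le24$. By (9), $v(h)\le24I^2$. By (7), $|G|\le48I^2/\alpha$.

This proves (a) and completes the proof of the theorem. ∎
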